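# Discrete rogue waves of arbitrary amplification in an unshaken pendulum chain driven within the band gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a chain of pendula that starts from rest and is driven at one edge just below the phonon band. Rogue waves were previously found in this system by simulation, and only when the pivots were also shaken. We prove that no shaking is needed. For every coupling and every integer $N$, a slowly modulated drive creates a peak $N$ times higher than the drive, localized in space and time and far from the edge. The drive exceeds the supratransmission threshold by at most an arbitrarily small margin. This threshold is sharp: below it, slow modulation gives no amplification. For weak coupling, a drive of constant amplitude produces a rational rogue wave, with or without shaking.

*Keywords:* Discrete rogue wave, Nonlinear supratransmission, Pendulum chain, Multiple-pole soliton

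## I. Introduction

Geniet and Leon [1] discovered that a nonlinear chain driven within its forbidden band transmits energy once the driving amplitude passes a threshold. This supratransmission also occurs in waveguide arrays [2], in the Fermi-Pasta-Ulam model [3], in lattices with purely nonlinear coupling [4], and in two-dimensional media [5]. The threshold is usually identified with the end of a branch of stationary states [6,7]. Rogue waves are short-lived, localized peaks that rise far above their surroundings [8]. In mechanical lattices they have been simulated [9] and recently observed [10].

Togueu Motcheyo, Kimura, Doi and Archilla [11] connected the two subjects. Their simulations showed rogue waves in a pendulum chain that is both driven at the edge and shaken horizontally. They left open whether the edge drive alone can produce one.

The aim of this letter is to prove that it can. Near the lower band edge, and for the full pendulum equations, we obtain three results.

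1. Below $A_{thr}=4\sqrt{1-\omega^2}$, a slowly modulated drive is not amplified. Above it, a constant drive transmits energy however it is switched on (Theorem 1).
2. Arbitrarily close to $A_{thr}$, slow modulation yields rogue waves of any prescribed amplification, without shaking (Theorem 2).
3. For weak coupling, a constant drive yields a rogue wave of three times the preceding oscillation level (Theorem 3).

Several ingredients are known. Modulated supratransmission has been used to send signals [12], wave makers have been fed with exact solutions [13], and synchronized solitons are known to add their heights [14]. Our profile is a multiple-pole soliton. Its matrix representation [15], long-time behavior [16] and high central peak [17] have been studied on the whole line, and we rederive the properties we need. The new points are its generation in the lattice from rest by a gap drive, and the sharp amplitude condition for this.

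Section II introduces the model, justifies its envelope equation and establishes the threshold. Section III constructs the rogue waves, first with a modulated drive and then with a constant one, and examines the frequencies involved. Section IV contains the conclusions.

## II. Model and supratransmission threshold

### A. Model description

We use the dimensionless model of Ref. [11] on the sites $n\ge1$, with equal driving and shaking frequencies:

$$\ddot\theta_n-c(\theta_{n+1}+\theta_{n-1}-2\theta_n)+\sin\theta_n+f\omega^2\cos(\omega t)\cos\theta_n=0.\tag{1}$$

The chain is at rest at $t=0$. The shaking coefficient $f$ is zero except in Sec. III C. The forces are globally Lipschitz, so the motion exists for all times and is unique.

The phonon band is $[1,\sqrt{1+4c}]$, and we take $\omega<1$. Put

$$\epsilon=\sqrt{1-\omega^2},\qquad h=\frac{\epsilon}{\sqrt c},\qquad T=\frac{\epsilon^2t}{2\omega},\qquad A_{thr}=4\epsilon .$$

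The edge moves according to

$$\theta_0(t)=A_{thr}\,\mathrm{Re}\,[g(T)e^{-i\omega t}].\tag{2}$$

The *envelope* $g$ is a smooth complex function that vanishes for $T\le0$. A real $g$ gives the usual drive $A\cos\omega t$. We call $g$ *$(V,\mu)$-slow* if

$$\int|g'|\,dT\le V,\qquad\int|g''|\,dT\le\mu .$$

In particular, $|g'|\le\mu$. The energy of the chain is

$$\mathcal E=\sum_{n\ge1}\left[\tfrac12\dot\theta_n^2+1-\cos\theta_n+\tfrac c2(\theta_n-\theta_{n-1})^2\right].$$

We measure it in units of $\mathcal E_s=16\sqrt c\,\epsilon$, the leading-order energy of one gap soliton.

"For $\omega$ close to 1" means for all $\omega$ in an interval $(\omega_0,1)$, where $\omega_0$ may depend on all quantities fixed beforehand.

### B. Envelope equation

Consider, on $X>0$,

$$i\psi_T+\psi_{XX}-\psi+2|\psi|^2\psi=0,\qquad\psi(0,T)=g(T),\qquad\psi(X,0)=0.\tag{3}$$

Let $q=\psi_X(0,T)$ and

$$M=\int|\psi|^2,\qquad P=\mathrm{Im}\int\bar\psi\psi_X,\qquad H=\int\left(|\psi_X|^2+|\psi|^2-|\psi|^4\right).$$

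Integration by parts gives

$$M'=2\,\mathrm{Im}(\bar gq),\qquad H'=-2\,\mathrm{Re}(\bar g'q),\qquad P'=|q|^2+|g|^4-|g|^2-\mathrm{Im}(\bar gg').\tag{4}$$

Since $\|\psi\|_\infty^2\le2M^{1/2}\|\psi_X\|_2$, we also have

$$\|\psi_X\|_2\le|H|^{1/2}+2M^{3/2},\qquad |P|\le(M|H|)^{1/2}+2M^2.\tag{5}$$

Global solvability of (3) is due to Carroll and Bu [18]. We include a proof to obtain the regularity we need.

**Lemma 1.** *Problem (3) has a global solution that is a smooth function of $T$ with values in every Sobolev space $H^m(0,\infty)$. If $\|g\|_{C^2[0,1]}$ is small, then $\|\psi\|_{H^2}\le C\|g\|_{C^2[0,1]}$ for $T\le1$.*

*Proof.* Let $\chi(X)$ be a smooth cutoff equal to 1 near $X=0$, and set

$$\Phi=\chi\left[g+\tfrac12X^2(g-ig'-2|g|^2g)\right].$$

The residual of $\Phi$ in (3) vanishes at $X=0$. Hence $w=\psi-\Phi$ must solve $iw_T+w_{XX}=\mathcal F(T,w)$, where $\mathcal F$ is a smooth map from $\mathbb R\times\mathcal D$ to $\mathcal D=H^2\cap H_0^1$. The Dirichlet Schrödinger group is bounded on $\mathcal D$. Picard iteration gives a local solution and the small-data bound.

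For small $\sigma$, the translate $w(\cdot+\sigma)$ solves the problem with $\mathcal F(\cdot+\sigma,\cdot)$ and zero data at $T=-1$. Smooth dependence on $\sigma$ gives smoothness in $T$. The equation then gives all $X$-derivatives.

We have $\|\mathcal F\|_{H^2}\le C(1+\|w\|_\infty^2)(1+\|w\|_{H^2})$, so the solution continues while its $H^1$ norm is bounded. Take a time interval on which $\|g\|_{L^2}\le1/4$, and let $Q$ be the $L^2$ norm of $q$ from its start to the current time. By (4), $M\le C+Q/2$ and $|H|\le C(1+Q)$. Then (4) and (5) give

$$Q^2\le C+|P|\le C(1+Q)+Q^2/2 .$$

So $Q$ is bounded, and therefore so is $\|\psi\|_{H^1}$. Finitely many such intervals cover any bounded interval. ∎

The next lemma adapts the standard justification argument [19] to a driven edge.

**Lemma 2.** *Fix $c>0$, an envelope $g$, and $T_f>0$. For $\omega$ close to 1 and $0\le T\le T_f$,*

$$\sup_n\left|\theta_n-A_{thr}\mathrm{Re}[\psi(nh,T)e^{-i\omega t}]\right|\le C\epsilon^2,\qquad\frac{\mathcal E}{\mathcal E_s}=\frac M2+O(\epsilon).$$

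*Proof.* For $n\ge0$ and $\psi=\psi(nh,T)$, define

$$\Theta_n=2\epsilon\psi e^{-i\omega t}-\tfrac16\epsilon^3\psi^3e^{-3i\omega t}+\text{c.c.}\tag{6}$$

Insert this in (1). At order $\epsilon^3$, the first harmonic cancels by (3). The third cancels because $-(1-9)/6-4/3=0$. The remaining terms carry a factor $\epsilon^5$. By Lemma 1 and the inequality $h\sum|u(nh)|^2\le C\|u\|_{H^1}^2$, the residual $r$ is $O(\epsilon^{9/2})$ in $\ell^2$.

Let $\Omega^2=1-c\Delta$, where $\Delta$ is the lattice Dirichlet Laplacian, and let $\varphi(\theta)=\theta-\sin\theta$. The error $e=\theta-\Theta$ has zero initial data and satisfies

$$\ddot e+\Omega^2e=\varphi(\Theta+e)-\varphi(\Theta)-r+\beta(t)\delta_1 .$$

Here $\delta_1$ is the unit vector at site 1, and $\beta=c(\theta_0-\Theta_0)=O(\epsilon^3)$.

The sine transform turns $\Omega$ into $\Omega(\xi)=(1+2c-2c\cos\xi)^{1/2}$, with $\Omega\,d\Omega=c\sin\xi\,d\xi$. Plancherel's theorem in the variable $\Omega$ gives

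$$\Big\|\int_0^te^{\pm is\Omega}\delta_1\,\beta\,ds\Big\|^2=\frac2\pi\int_0^\pi\sin^2\xi\,\Big|\int_0^te^{\pm is\Omega(\xi)}\beta\,ds\Big|^2d\xi\le C\int_0^t\beta^2ds .$$

This is $O(\epsilon^4)$, since $t=O(\epsilon^{-2})$. As $|\varphi'(\theta)|\le\theta^2/2$, Duhamel's formula yields

$$\|e\|+\|\dot e\|\le C\epsilon^2+C\epsilon^2\int_0^t\|e\|\,ds$$

in $\ell^2$, as long as $\|e\|\le\epsilon$. Gronwall's inequality gives $\|e\|+\|\dot e\|\le C\epsilon^2$ on the whole interval.

Finally, $\mathcal E=8\epsilon^2\sum|\psi(nh,T)|^2+O(\epsilon^2)=8\epsilon^2M/h+O(\epsilon^2)$. ∎

### C. Supratransmission threshold

**Theorem 1.** *Let $f=0$ and $c>0$.*

*(a) For $0<a<1$ and $V>0$ there are $\mu_0,C>0$ with the following property. Let $g$ be $(V,\mu)$-slow, with $|g|\le a$ and $0<\mu\le\mu_0$. Then, for any $T_f$ and for $\omega$ close to 1,*

$$|\theta_n(t)|\le A_{thr}\left[|g(T)|\,\mathrm{sech}(nh)+C\mu\right],\qquad\mathcal E<\tfrac12\mathcal E_s\qquad(0\le T\le T_f).$$

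*(b) Let $g$ be any envelope that is eventually equal to a constant $a>1$. Then*

$$\liminf_{T\to\infty}M^2/T\ge a^2(a^2-1)/2 .$$

*Thus, for every $m$, there is a time $T$ at which $\mathcal E>m\mathcal E_s$ for $\omega$ close to 1.*

*Proof of (a).* The stationary evanescent profile with edge value $g$ is

$$S=\frac{g}{\cosh X+\sqrt{1-|g|^2}\,\sinh X}.$$

It depends smoothly on $g$ for $|g|<1$, and $|S|\le|g|\,\mathrm{sech}X$. Write $\psi=S+w$, so that $w(0,T)=0$, and let $\langle u,v\rangle=\mathrm{Re}\int\bar uv$. Equation (3) becomes

$$iw_T+iS_T=\mathcal Lw-\mathcal N,\qquad\mathcal Lw=-w_{XX}+w-2|S|^2w-4S\,\mathrm{Re}(\bar Sw),$$

with $|\mathcal N|\le C(|w|^2+|w|^3)$.

The operator $-\partial_X^2+1-6\,\mathrm{sech}^2X$ annihilates $\mathrm{sech}X\tanh X$, which is positive for $X>0$. It is therefore nonnegative on $H_0^1$. Hence

$$\langle w,\mathcal Lw\rangle\ge\|w\|_{H^1}^2-6a^2\int\mathrm{sech}^2X\,|w|^2\ge(1-a^2)\|w\|_{H^1}^2.\tag{7}$$

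Define

$$K=H(\psi)-H(S)+2\langle S_T,iw\rangle .$$

The formula for $H'$ in (4) also holds for $S$. So the first two terms of $K$ have derivative $-2\,\mathrm{Re}[\bar g'w_X(0,T)]$. Since $\mathcal LS_T=0$ and $S_T(0,T)=g'$, Green's formula shows that this equals $-2\langle S_T,\mathcal Lw\rangle$. Using the equation for $w$, we obtain

$$K'=2\langle S_{TT},iw\rangle-2\langle S_T,\mathcal N\rangle.\tag{8}$$

Also, $H(\psi)-H(S)=\langle w,\mathcal Lw\rangle+O(\|w\|_{H^1}^3)$. Suppose $\|w\|_{H^1}$ is below a small constant depending on $a$. For a suitable $C_1$, (7) shows that $Y=K+C_1\mu^2$ is comparable to $\|w\|_{H^1}^2+\mu^2$. Then (8) gives

$$(\sqrt Y)'\le C(|g''|+\mu|g'|)+C|g'|\sqrt Y .$$

Therefore $\|w\|_{H^1}\le C\mu(1+V)e^{CV}$. For small $\mu_0$, this bound keeps the smallness assumption valid for all $T$. Since $\int|S|^2\le a^2<1$, Lemma 2 gives both claims.

*Proof of (b).* Once $g=a$, (4) shows that $H$ is constant and $P'\ge a^2(a^2-1)$. Now apply (5) and Lemma 2. ∎

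The value $4\epsilon$ is the band-edge form of the threshold predicted in Ref. [1]. At $\omega=0.95$ it equals $1.249$, compared with $1.255$ in Ref. [11]. For $a>1$ it was known that the boundary derivative $q$ cannot settle to a constant [20]. Part (b) proves that energy actually enters.

## III. Generation of rogue waves

### A. Rogue wave profile

We use $N\times N$ matrices indexed from 0 to $N-1$. Let $J$ have ones just below the diagonal and $R$ have ones on the antidiagonal, with all other entries zero. Let $v=\sqrt2\,(1,\dots,1)^{\top}$ and $B=(1+J)(1-J)^{-1}$. Then

$$RB=B^\top R,\qquad B+B^\top=vv^\top=:\Pi .$$

Define

$$\Gamma=R\,e^{-XB+iT(B^2-1)},\qquad W=\Gamma(1+\bar\Gamma\Gamma)^{-1},\qquad U_N=v^\top Wv.\tag{9}$$

The matrix $\Gamma$ is symmetric, so $\bar\Gamma$ is its adjoint and the inverse exists. For example,

$$U_1=\mathrm{sech}X,\qquad U_2=\frac{2[(1+2iT)\cosh X-X\sinh X]}{\cosh^2X+X^2+4T^2}.$$

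**Lemma 3.** *Let $\rho=4iT-2X$.*

*(i) $U_N$ solves the differential equation in (3) on the whole line. It is even in $X$, and $U_N(X,-T)=\overline{U_N(X,T)}$. Moreover, $|U_N|\le N=U_N(0,0)$.*

*(ii) $U_N$ and its derivatives up to order two are bounded by $C(1+|\rho|)^me^{-|X|}$, for some $m$.*

*(iii) As $|\rho|\to\infty$,*

$$U_N=\sum_{j=0}^{N-1}\frac{2d_j}{1+|d_j|^2}+O(|\rho|^{-1}),\qquad d_j=\kappa_j\rho^{N-1-2j}e^{-X},\qquad\kappa_j=\frac{(-1)^jj!}{(N-1-j)!}.\tag{10}$$

*The derivatives of the remainder are also $O(|\rho|^{-1})$. Furthermore, $|U_N|\le1+C_N/|\rho|$ everywhere.*

*Proof.* (i) Put $G=\Gamma^{-1}$, $F=\bar\Gamma$ and $D=G+F=W^{-1}$. Both $G$ and $F$ solve the linear equation $iD_T=D_{XX}-D$. Differentiating $W=D^{-1}$ gives

$$iW_T+W_{XX}-W=-2W(D_{XX}-D_XWD_X)W .$$

From $G_X=BG=GB^\top$ and $F_X=-B^\top F=-FB$ we get

$$D_X=BD-\Pi F=G\Pi-DB .$$

It follows that

$$D_{XX}=BD_X+\Pi FB,\qquad D_XWD_X=BD_X+\Pi FB-\Pi FWG\Pi .$$

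Since $FWG=(G^{-1}+F^{-1})^{-1}=\bar W$, we find

$$iW_T+W_{XX}-W=-2W\Pi\bar W\Pi W .$$

Multiplication by $v^\top$ and $v$ gives the equation for $U_N$.

The symmetries follow from $D(-X,T)=RDR$, $Rv=v$ and $D(X,-T)=\bar D$. The singular values of $W$ have the form $\sigma/(1+\sigma^2)\le1/2$, so $|U_N|\le N$. At the origin $W=R/2$, so $U_N=N$.

(ii) The entries of $\Gamma$ are polynomials times $e^{-X}$, and $\|(1+\bar\Gamma\Gamma)^{-1}\|\le1$. This proves the bound for $X\ge0$. Evenness gives it for $X\le0$.

(iii) All estimates in this part hold together with their derivatives. We have $\Gamma_{jl}=\gamma_{N-1-j-l}$, where $\gamma_m=0$ for $m<0$ and

$$\sum_{m\ge0}\gamma_m\zeta^m=e^{-X}\exp\sum_{m\ge1}(4imT-2X)\zeta^m .$$

Thus $e^X\gamma_m$ is $\rho^m/m!$ plus a polynomial of lower degree in $(X,T)$. With $\Lambda=\mathrm{diag}(\rho^{-j})$,

$$\Gamma=e^{-X}\rho^{N-1}\Lambda\left[\Gamma^0+O(|\rho|^{-1})\right]\Lambda,\qquad\Gamma^0_{jl}=\frac1{(N-1-j-l)!},$$

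where the reciprocal factorial of a negative integer is zero.

Multiply row $j$ of $\Gamma^0$ by $(N-1-j)!$. Its entry in column $l$ becomes a monic polynomial of degree $l$ in $N-1-j$. By Vandermonde's formula, the leading principal minors of $\Gamma^0$ are therefore $\prod_{j<m}\kappa_j\ne0$.

Symmetric Gaussian elimination now writes the bracket as $\tilde L\,\mathrm{diag}(\kappa_j)\tilde L^\top$. Here $\tilde L$ is bounded and lower triangular, with diagonal entries $1+O(|\rho|^{-1})$. Hence

$$\Gamma=L\,d\,L^\top,\qquad d=\mathrm{diag}(d_j),\qquad L=\Lambda\tilde L\Lambda^{-1}=1+O(|\rho|^{-1}).$$

The matrix $W$ is the lower left block of the orthogonal projector onto the graph $\{(u,\Gamma u)\}\subset\mathbb C^{2N}$. This graph is the image of the graph of $d$ under $\mathrm{diag}((L^\top)^{-1},L)=1+O(|\rho|^{-1})$. Invertible matrices act smoothly on the compact manifold of $N$-dimensional subspaces. The projector onto the graph of $d$ has bounded derivatives, because each $\ln d_j$ does. So the two projectors differ by $O(|\rho|^{-1})$, together with their derivatives. This proves (10).

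Each term of (10) has modulus at most 1. Since $|d_j/d_{j+1}|\ge|\rho|^2/N^2$, all terms but at most one are bounded by $2N/|\rho|$. Together with $|U_N|\le N$, this gives the last claim. ∎

Thus $U_N$ is a train of $N$ unit solitons that merge into a peak of height $N$ and then separate into the same train.

### B. Modulated drive without shaking

We give the train a small velocity $2k$, so that it can enter through the edge:

$$\Psi(X,\tau)=e^{ik(X-X_*)-ik^2\tau}\,U_N(X-X_*-2k\tau,\tau).\tag{11}$$

By Galilean invariance, $\Psi$ solves the same differential equation.

**Theorem 2.** *Let $f=0$, $c>0$, $N\ge2$ and $\delta,\mu>0$. Set $k=\min\{1,\mu/(10N)\}$. For every sufficiently large $X_*$ and every $T_w>0$, there are a time $T_*>T_w$ and a $(4N,\mu)$-slow envelope with $|g|\le1+\delta$ such that, for $\omega$ close to 1,*

$$\left|\theta_n(t)-A_{thr}\mathrm{Re}[\Psi(nh,T-T_*)e^{-i\omega t}]\right|\le\delta A_{thr}\tag{12}$$

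*for all $n\ge1$ and $0\le T\le T_*+T_w$. In particular, the pendulum nearest to $n=X_*/h$ reaches*

$$\theta_n\ge(N-2\delta)A_{thr}$$

*within one driving period of $T=T_*$. On the whole time interval and at every site,*

$$|\theta_n(t)|\le A_{thr}\left[1+\delta+\frac{C_N}{|nh-X_*|+|T-T_*|}\right],\tag{13}$$

*where $C_N$ depends only on $N$.*

*Proof. Step 1: the edge signal.* Let $g_*(\tau)=\Psi(0,\tau)$ and $y=-X_*-2k\tau$. Define

$$y_j=\ln|\kappa_j|+(N-1-2j)\ln\frac{2X_*}k,\qquad\tau_j=-\frac{X_*+y_j}{2k}.$$

We claim that, as $X_*\to\infty$ with $k$ fixed,

$$g_*(\tau)=e^{i\alpha-ik^2\tau}\sum_{j=0}^{N-1}\mathrm{sech}\,2k(\tau-\tau_j)+o(1).\tag{14}$$

Here $\alpha$ is independent of $\tau$. The remainder and its first two derivatives tend to zero in $L^1(\mathbb R)$, so the remainder also tends to zero uniformly.

On $|y|\ge\sqrt{X_*}$, both $g_*$ and the sum are negligible in this sense. This follows from Lemma 3(ii), $|\rho|\le C(X_*+|y|)$ and $y_j=O(\ln X_*)$.

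On $|y|\le\sqrt{X_*}$ we have $\rho=\rho_0+O(\sqrt{X_*})$, with $\rho_0=-2iX_*/k$. The remainder in (10) is $O(1/X_*)$ on an interval of length $\sqrt{X_*}/k$, so it is negligible too. Moreover,

$$\ln d_j=\ln(\kappa_j\rho_0^{N-1-2j})-y+o(1),$$

uniformly and with two derivatives. The numbers $\kappa_j\rho_0^{N-1-2j}$ all have the same phase, because $\rho_0^2<0$ and $\kappa_j$ alternates in sign.

The $j$th term of (10) equals $e^{i\,\mathrm{Im}\ln d_j}\,\mathrm{sech}(\mathrm{Re}\ln d_j)$. It therefore differs from the common phase factor times $\mathrm{sech}(y-y_j)$ by $o(1)\,\mathrm{sech}(y-y_j)$. The same holds for two derivatives. This proves (14).

The distances between the $\tau_j$ diverge, so $\sup|g_*|\to1$. The integrals of $\mathrm{sech}$, $|\mathrm{sech}'|$ and $|\mathrm{sech}''|$ are $\pi$, 2 and 2. Hence, for large $X_*$,

$$\int|g_*'|\le N\left(2+\tfrac\pi2k\right)+o(1)<4N,$$

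$$\int|g_*''|\le N\left(4k+4k^2+\tfrac\pi2k^3\right)+o(1)<10Nk\le\mu .$$

Fix $X_*$ so that these bounds and $\sup|g_*|<1+\delta$ hold.

*Step 2: starting from rest.* Let $\chi(T)$ rise smoothly from 0 for $T\le0$ to 1 for $T\ge1$. Set

$$g(T)=\chi(T)\,g_*(T-T_*).$$

The constants below do not depend on $T_*$. By Lemma 3(ii),

$$\|\Psi(\cdot,\tau)\|_{H^2(0,\infty)}+|g_*|+|g_*'|+|g_*''|\le Ce^{k\tau}\qquad(\tau\le T_w).\tag{15}$$

So for large $T_*$, the envelope $g$ inherits the three bounds of Step 1.

Let $\psi$ solve (3), and put $w=\psi-\Psi(\cdot,T-T_*)$. Lemma 1 and (15) give $\|w\|_{H^1}\le Ce^{-kT_*}$ for $0\le T\le1$. For $T\ge1$, both $w$ and the difference of the cubic terms vanish at $X=0$. Duhamel's formula in $H_0^1$ gives

$$\|w(T)\|_{H^1}\le Ce^{-kT_*}+C\int_1^T\left(\|\Psi\|_{H^1}^2+\|w\|_{H^1}^2\right)\|w\|_{H^1}\,dT'.$$

While $\|w\|_{H^1}\le e^{-kT_*/2}$, the integral of the bracket is bounded independently of $T_*$, by (15). Gronwall's inequality then gives $\|w\|_{H^1}\le Ce^{-kT_*}$ up to $T_*+T_w$. Fix $T_*$ so large that $|w|\le\delta/2$.

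*Step 3: the lattice.* Lemma 2 now gives (12). The peak value follows from $\Psi(X_*,0)=N$, since $h$ and the driving period in the variable $T$ both tend to zero. For $k\le1$ we have

$$|4i\tau-2(X-X_*-2k\tau)|\ge|X-X_*|+|\tau| .$$

So Lemma 3(iii) gives (13). ∎

By (14), the drive is a train of $N$ nearly identical slow pulses of threshold height. Their separations are

$$\tau_j-\tau_{j-1}=\frac1{2k}\ln\frac{4X_*^2}{k^2j(N-j)}.$$

The bound (13) on the width and duration of the event does not depend on $\mu$ or $X_*$. The peak can therefore be arbitrarily brief compared with one driving pulse, and arbitrarily narrow compared with its distance from the edge.

Theorems 1(a) and 2 apply to the same class of $(4N,\mu)$-slow drives. As $\mu\to0$, a drive bounded by $aA_{thr}$ is not amplified if $a<1$, but can be amplified $N$ times if $a>1$. For slow drives, the supratransmission threshold is thus exactly the threshold for rogue waves of every order.

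### C. Constant drive with or without shaking

We now use the protocol of Ref. [11], in which the amplitude in $\theta_0=A\cos\omega t$ grows smoothly to a constant. We allow shaking that is switched on in the same way, and write

$$cA=4\epsilon^3[p(T)+b(T)],\qquad f\omega^2=4\epsilon^3b(T).$$

The unshaken chain corresponds to $b\equiv0$. Define

$$s=\frac1{\sqrt6},\qquad p_c=\frac{2s}3,\qquad Z(T)=s\left[1-\frac4{(1-2iT/3)^2}\right].\tag{16}$$

Then $|Z|^2=s^2[1+8/(1+4T^2/9)]$. Up to scaling, this is the intensity at the center of a Peregrine soliton. The amplitude rises from $s$ to $3s$ and returns to $s$.

**Theorem 3.** *Let $0\le b_\infty<p_c$ and $\delta,T_w>0$. There are times $T_0$ and $T_*>T_0+T_w$, and nondecreasing envelopes $p,b$, with the following properties. For $T\ge T_0$, $b=b_\infty$ and $p$ is a constant in $(p_c,p_c+\delta)$. For $\omega$ close to 1 and $0<c\le\epsilon^3$,*

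$$\left|\theta_1(t)-4\epsilon\,\mathrm{Re}[Z(T-T_*)e^{-i\omega t}]\right|\le\delta\epsilon\qquad(T_0\le T\le T_*+T_w).$$

*Moreover, $|\theta_n|\le(4s+\delta)\epsilon$ for $n=1$ and $T\le T_0$, and for $n\ge2$ and $T\le T_*+T_w$.*

*Proof. Step 1: reduction.* Let $z$ solve

$$iz'=z-2|z|^2z-p,\qquad z(0)=0,\tag{17}$$

and let $z_b$ solve the same problem with $-b$ in place of $p$. Use (6) with $z$ at site 1, with $z_b$ at the sites $n\ge2$, and with $\Theta_0=\theta_0$. The terms of order $\epsilon^3$ cancel, and the residual is $O(\epsilon^4)$ in $\ell^\infty$. While $\|e\|_\infty\le\epsilon$, the error obeys

$$|\ddot e_n+e_n|\le C\epsilon^2\|e\|_\infty+C\epsilon^4 .$$

Gronwall's inequality gives $\|e\|_\infty=O(\epsilon^2)$ on bounded intervals of $T$. It remains to study (17).

*Step 2: the critical orbit.* For constant $p$, (17) conserves $H_p=|z|^2-|z|^4-2p\,\mathrm{Re}\,z$. At $p=p_c$, the point $s$ is an equilibrium.

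The function $Z$ is also a solution at $p=p_c$. Indeed, let $\lambda=(3+2iT)/(3-2iT)$. Then $|\lambda|=1$, $Z=-s\lambda(\lambda+2)$ and $\lambda'=i(\lambda+1)^2/3$. Both sides of the differential equation equal $2s(\lambda+1)^3/3$.

Writing $z=s(1+u)$, we find

$$36\,[H_{p_c}(z)-H_{p_c}(s)]=4|u|^2-(|u|^2+2\,\mathrm{Re}\,u)^2 .$$

The level set through $s$ is thus the cardioid $|u|=2(1-\cos\arg u)$. It consists exactly of $s$ and the orbit of $Z$.

*Step 3: the ramp.* For $|p|<p_c$, let $\sigma(p)\in(-s,s)$ solve $\sigma-2\sigma^3=p$. The quadratic part of $H_p(\sigma+w)$ is

$$(1-6\sigma^2)(\mathrm{Re}\,w)^2+(1-2\sigma^2)(\mathrm{Im}\,w)^2,$$

which is positive definite. Let $\mathcal L$ be the corresponding linearization. Then $\mathcal L\sigma_T=p'$, so along a solution

$$[H_p(z)-H_p(\sigma)]'=-2p'\,\mathrm{Re}\,w=-2\langle\sigma_T,\mathcal Lw\rangle .$$

Identity (8) and the estimate following it therefore hold with $\sigma$ in place of $S$.

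Fix a small $\eta>0$. Raise $p$ to $p_c-\eta$ and $b$ to $b_\infty$, so slowly that $z$ and $z_b$ stay within $\eta$ of their equilibria. For $z_b$ this remains true at all later times. Then raise $p$ to $p_c+\eta$ in one unit of time, ending at $T_0$. By continuous dependence, $z\to s$ uniformly on this last interval as $\eta\to0$.

*Step 4: the event.* Take $0<r<s$ so small that $10r<\delta$ and that the time $T_r>0$ defined by $|Z(\pm T_r)-s|=r$ exceeds $T_w$. For $T\ge T_0$ and $x=\mathrm{Re}\,z>0$,

$$\mathrm{Im}\,z'=p-x+2|z|^2x\ge p-(x-2x^3)\ge\eta .$$

So $z$ reaches the circle $|z-s|=r$ at a first time $T_e>T_0$.

By conservation of $H_p$ and Step 2, every limit point of $z(T_e)$ as $\eta\to0$ is one of $Z(\pm T_r)$. At $Z(T_r)$ the limiting vector field points strictly into the disc, which is impossible at a first exit. Hence $z(T_e)\to Z(-T_r)$.

Set $T_*=T_e+T_r$. On $[T_0,T_e]$, both $z$ and $Z(T-T_*)$ lie in the disc, so they differ by at most $2r$. On $[T_e,T_*+T_w]$, an interval of fixed length, their difference tends to zero with $\eta$. Choosing $\eta$ small and then applying Step 1 completes the proof. ∎

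The fold at $p_c$ is the weak-coupling threshold found by Susanto [6], and slow passage through this fold of the resonance equation was studied in Ref. [21]. In the original variables, the fold lies at

$$cA=f\omega^2+\frac8{3\sqrt6}(1-\omega^2)^{3/2}.$$

Shaking at the driving frequency thus raises the threshold in this regime, as observed for $c=1$ in Ref. [11].

### D. Spectral analysis

Modulation broadens the spectrum of the drive, so we check that Theorem 2 does not rely on leakage into the phonon band. A component $e^{-i\nu T}$ of $g$ has frequency $\omega+\nu\epsilon^2/(2\omega)$. For $\omega>1/3$, this lies in the gap whenever $|\nu|\le1/2$. Since $|\hat g(\nu)|\le\mu/\nu^2$, the part of $\int|g|^2$ outside that range is at most $8\mu^2/(3\pi)$. The total is close to $N/k$, by (14).

For the linearized chain, the displacement estimate in Theorem 1(a) can be repeated with $S=ge^{-X}$, without any restriction on $a$. The same drive then produces only an evanescent wave, up to $O(\mu)$. The rogue wave is therefore a nonlinear band-gap effect.

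At the peak, (9) gives

$$\partial_TU_N(0,0)=\tfrac i2v^\top(B^2-1)v=\tfrac{2i}3N(N^2-1).$$

The local frequency of the profile (11) there is

$$\omega-\frac{\epsilon^2}{2\omega}\left[\tfrac23(N^2-1)-k^2\right].$$

This lies below the driving frequency, as did the breather band in the simulations of Ref. [11].

## IV. Conclusions

We have proved that an edge drive within the forbidden band can create rogue waves in a pendulum chain initially at rest, without shaking. With slow modulation, the amplification can be any integer $N$, at any coupling, and the peak forms far from the edge on a background of gap solitons. Slow drives below the supratransmission threshold give no amplification. With a constant drive and weak coupling, a rational rogue wave appears whether or not the pivots are shaken.

The theorems concern the undamped chain near the band edge. We have not estimated how close $\omega$ must be to 1, so no claim is made for the particular value $\omega=0.95$. In Theorem 3, the peak occurs at the first pendulum, and it is large relative to the motion of the chain but not to that of the edge. Whether a constant drive alone produces a rogue wave at $c=1$ remains open. For experiments, Eq. (14) gives an explicit approximate driving signal that requires only an actuator at one end.
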